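# A short proof of the Pène–Saussol theorem on return times in $\mathbb Z^2$-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pène and Saussol found the almost sure growth rate and the limit law of return times to small balls in $\mathbb Z^2$-extensions of subshifts of finite type. We derive both from one telescoping identity and one elementary resolvent estimate. The proof uses no local limit theorem, no perturbation theory of eigenvalues and no return-time statistics for the base. It needs a weaker hypothesis and gives an exponential rate of convergence.

## 1. Introduction

### The theorem

Let $\Sigma$ be the two-sided mixing subshift defined by a finite 0–1 matrix, and let $\theta$ be the shift. The distance between $x$ and $y$ is $e^{-j}$, where $j$ is the largest integer such that $x_i=y_i$ for $|i|<j$. For $0<\varepsilon\le1$, the open ball $B(x,\varepsilon)$ is therefore the cylinder
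$$C_k(x)=\{y: y_i=x_i\text{ for }|i|\le k\},\qquad k=\lfloor\log(1/\varepsilon)\rfloor .$$

Let $\nu$ be the Gibbs measure of a Hölder potential $h$, and let $d$ be its Hausdorff dimension. We write $\nu(f)=\int f\,d\nu$, $\nu_C=\nu(\,\cdot\mid C)$ and $S_\ell f=\sum_{0\le j<\ell}f\circ\theta^j$.

Let $\varphi:\Sigma\to\mathbb Z^2$ be Hölder continuous. Then $\varphi(x)$ depends only on $x_{-m},\dots,x_m$, for some $m\ge1$. The time taken by the extension $(x,z)\mapsto(\theta x,z+\varphi(x))$ to return $\varepsilon$-close to its starting point is
$$\tau_\varepsilon(x)=\inf\{\ell\ge1:\ S_\ell\varphi(x)=0,\ \theta^\ell x\in B(x,\varepsilon)\}.$$
We make two assumptions.

* **(H1)** $\nu(\varphi)=0$, and $\Gamma=\lim_\ell\operatorname{Cov}_\nu(S_\ell\varphi/\sqrt\ell)$ is invertible.
* **(H2)** For $u\in[-\pi,\pi]^2\setminus\{0\}$, no continuous $g:\Sigma\to\mathbb C$ with $|g|=1$ satisfies $g\circ\theta=e^{iu\cdot\varphi}g$.

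Put $\beta=1/(2\pi\sqrt{\det\Gamma})$.

**Theorem A** (Pène–Saussol [PS, Theorems 7 and 8]). *As $\varepsilon\to0$:*

*(a) $\dfrac{\log\log\tau_\varepsilon}{-\log\varepsilon}\to d$ almost surely;*

*(b) $\nu\{x:\nu(B(x,\varepsilon))\log\tau_\varepsilon(x)\le t\}\to\dfrac{\beta t}{1+\beta t}$ for every $t\ge0$.*

We follow the numbering of the arXiv version of [PS]. The centring $\nu(\varphi)=0$ is implicit there and is used in its Proposition 12. It is necessary, since otherwise $\tau_\varepsilon=\infty$ for all small $\varepsilon$, almost surely.

Hypothesis (H2) is weaker than the non-arithmeticity assumed in [PS], which excludes measurable unimodular solutions of $g\circ\theta=\lambda e^{iu\cdot\varphi}g$ for every constant $\lambda$. For example, simple random walk fails that condition, because $e^{iu\cdot\varphi}\equiv-1$ for $u=(\pi,\pi)$. It satisfies (H2), as one sees by evaluating at the fixed points of $\theta$.

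### Previous proofs

The proof in [PS] combines the last-passage decomposition of Dvoretzky and Erdős [DE] with a local limit theorem and with Hirata's exponential law [H]. Later work on the Lorentz gas [PS2] and on $\mathbb Z$-extensions [Y] also rests on local limit theorems.

An abstract approach was developed in [PSZ] and [RZ]. In particular, [RZ, Theorem 8.2] gives sufficient conditions for the law in (b). It assumes pointwise dual ergodicity and a slowly varying return sequence. For our system one would still have to establish these, identify the sequence, check the conditions on the cylinders, and prove (a) separately. I know of no complete proof of Theorem A simpler than the original.

### What is new

We prove the following stronger statement directly.

**Theorem B.** *Assume (H1) and (H2). There are $K<\infty$ and $\kappa\in(0,1)$ such that, for all $k\ge m$,*
$$\sum_{C}\nu(C)\,\sup_{t\ge0}\left|\nu_C\big(\nu(C)\log\tau_{e^{-k}}>t\big)-\frac1{1+\beta t}\right|\le K\kappa^k ,$$
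*where $C$ runs over the distinct cylinders $C_k(x)$.*

The main point is that we never need the asymptotic probability of a return at a given time. An exact identity reduces the problem to a discounted sum over all times. The Fourier transform of this sum is needed only up to an error $O(1/|u|)$, because $1/|u|$ is integrable in the plane. Two terms of a Neumann series give that accuracy.

| Ingredient of [PS] | Replacement here |
|---|---|
| Spectral bounds and $C^3$ perturbation of eigendata (Propositions 11, 12), then a local limit theorem with error term (Proposition 13) | One lemma, proved by a Neumann series and Arzelà–Ascoli |
| Hirata's theorem (Proposition 14) | A short count of self-overlaps |
| Separate upper and lower bounds for the law, the latter with four ranges of times (Lemma 15) | One equality |
| Two further arguments for the two halves of (a) | Borel–Cantelli applied to Theorem B |

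The only facts about Gibbs measures used to prove Theorem B are the textbook properties (2)–(4) below. None of them involves $\varphi$.

The individual devices have classical sources. Identity (7) is a generating-function form of the last-passage decomposition, as in Aaronson's asymptotic renewal equation [A, §3.8]. Discounted Fourier integrals go back to Chung and Fuchs [CF], and twisted operators to Nagaev and Guivarc'h (see [GH]). Pène and Thomine [PT] study potential kernels of $\mathbb Z^d$-extensions by spectral methods. Deducing an almost sure result from a rate in the limit law is familiar in finite measure [CC, Appendix B].

## 2. Theorem B implies Theorem A

Put $X_k(x)=\nu(C_k(x))\log\tau_{e^{-k}}(x)$. For $k=\lfloor\log(1/\varepsilon)\rfloor$ this is exactly the variable in (b). Theorem B gives
$$\sup_{t\ge0}\left|\nu(X_k>t)-\frac1{1+\beta t}\right|\le K\kappa^k,$$
which proves (b).

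Taking $t=k^{-2}$ and $t=k^2$ shows that $k^{-2}<X_k\le k^2$ outside a set of measure $O(k^{-2})$. By Borel–Cantelli, for almost every $x$ and all sufficiently small $\varepsilon$,
$$\big|\log\log\tau_\varepsilon(x)+\log\nu(B(x,\varepsilon))\big|\le2\log\log(1/\varepsilon).\tag{1}$$

After subtracting a constant from $h$, the Gibbs property reads
$$\log\nu(C_k(x))=\sum_{|j|\le k}h(\theta^jx)+O(1).$$
By Birkhoff's theorem, $\log\nu(B(x,\varepsilon))/\log\varepsilon\to-2\nu(h)$ almost everywhere. An almost everywhere constant pointwise dimension equals the Hausdorff dimension of the measure, so this limit is $d$. Now (1) gives (a). ∎

The fluctuation results [PS, Corollary 9] follow as well.

* By (1) and the central limit theorem for $h$ [B, Chapter 1], the variable $(\log\log\tau_\varepsilon+d\log\varepsilon)/\sqrt{-\log\varepsilon}$ converges in law to $\mathcal N(0,2\sigma_h^2)$, where $\sigma_h^2$ is the asymptotic variance of $h$.
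* For the measure of maximal entropy, $\nu(C_k(x))=\alpha_{x_{-k}}\alpha'_{x_k}e^{-dk}$, where $\alpha,\alpha'$ are the normalised left and right Perron vectors. Theorem B and mixing give
$$\nu\big(e^{-dk}\log\tau_{e^{-k}}>t\big)\to\sum_{a,b}\frac{\nu(x_0=a)\,\nu(x_0=b)}{1+\beta\alpha_a\alpha'_b\,t}.$$

## 3. The one-sided shift

From now on, $K$ and the constants in $O(\cdot)$ depend only on $(\Sigma,\nu,\varphi)$.

### Standard facts

We keep the letters $\theta$ and $\nu$ for the one-sided shift $\Sigma^+$. Given $\rho\in(0,1)$, let $[f]$ be the least constant such that $|f(x)-f(y)|\le[f]\rho^j$ whenever $x$ and $y$ share their first $j\ge1$ symbols. The complex functions with $\|f\|=\|f\|_\infty+[f]<\infty$ form a Banach algebra $\mathcal B$.

The Ruelle–Perron–Frobenius theorem ([B, Chapter 1], [PP, Chapters 1–3]) provides $\rho$ and a function $p>0$ with $\log p\in\mathcal B$ such that the operator $Pf(x)=\sum_{\theta y=x}p(y)f(y)$ satisfies
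$$P1=1,\qquad \nu(f\cdot g\circ\theta)=\nu(Pf\cdot g),\qquad\sum_{j\ge0}\|P^j-\nu\|_{\mathcal B\to\mathcal B}<\infty .\tag{2}$$
The middle identity holds for all bounded measurable $f,g$. Comparing $Pf(x)$ and $Pf(y)$ term by term gives
$$[Pf]\le\rho[f]+K\|f\|_\infty.\tag{3}$$

Finally, there is $\gamma\in(0,1)$ such that every cylinder $C=[w]$, with $w$ an admissible word of length $n$, satisfies
$$\|P^n1_C\|\le K\nu(C),\qquad 0<\nu(C)\le K\gamma^n.\tag{4}$$
Indeed, $P^n1_C(x)$ is the weight $\prod_{0\le i<n}p(\theta^i(wx))$ if $wx$ is admissible, and is $0$ otherwise. So the first bound is the Gibbs property together with bounded distortion. For the exponential bound, fix $N$ such that every point has at least two $\theta^N$-preimages. Their weights are bounded below and sum to $1$, so they are bounded away from $1$.

### Reduction to $\Sigma^+$

Define $\psi:\Sigma^+\to\mathbb Z^2$ by $\varphi(x)=\psi(x_{-m},x_{-m+1},\dots)$. Fix $k\ge m$ and put $n=2k+1$.

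The map $x\mapsto y=(x_{-k},x_{-k+1},\dots)$ preserves $\nu$. We have $\theta^\ell x\in C_k(x)$ exactly when $y$ and $\theta^\ell y$ share their first $n$ symbols. In that case
$$S_\ell\varphi(x)=S_\ell\psi(\theta^{k-m}y)=S_\ell\psi(y)+S_{k-m}\psi(\theta^\ell y)-S_{k-m}\psi(y)=S_\ell\psi(y),$$
because $S_{k-m}\psi$ depends only on the first $k+m\le n$ symbols.

It therefore suffices to prove Theorem B for the cylinders $C\subset\Sigma^+$ of length $n$, with $\tau_{e^{-k}}$ replaced on $C$ by
$$\tau(y)=\inf\{\ell\ge1:\ \theta^\ell y\in C,\ S_\ell\psi(y)=0\}\in[1,\infty].$$

## 4. The resolvent estimate

For $0<s\le1$ and $u\in[-\pi,\pi]^2$, put
$$Tf=P(e^{-s+iu\cdot\psi}f),\qquad q=s+\tfrac12\,u\cdot\Gamma u,\qquad r=\sqrt q .$$
Note that $s\le r^2$, $|u|=O(r)$ and $r=O(1)$.

**Lemma.** *Uniformly in $s$, $u$ and $f\in\mathcal B$, in the norm of $\mathcal B$,*
$$\sum_{j\ge0}T^jf=\frac{\nu(f)}q+O\Big(\frac{\|f\|}{r}\Big).$$

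*Proof.* By (2) and (3), for all $f\in\mathcal B$,
$$\|Tf\|_\infty\le e^{-s}\|f\|_\infty,\qquad[Tf]\le\rho[f]+K\|f\|_\infty.\tag{5}$$
Iterating (5) shows that $g=\sum_jT^jf$ converges in $\mathcal B$. It satisfies $g=f+Tg$. We may assume $\|f\|\le1$.

*Case 1: $r\le r_0$, where $r_0$ is a sufficiently small constant.* Put $v=u\cdot\psi$, $a=\nu(g)$ and
$$\xi=1-e^{-s+iv}=s-iv+\tfrac12v^2+O(r^3).$$
The equation for $g$ becomes
$$(I-P)g+P(\xi g)=f.$$
By (2), the operator $R=\sum_{j\ge0}(P^j-\nu)$ is bounded, and $R(I-P)g=g-a$. Applying $\nu$, respectively $R$, to the equation gives
$$\nu(\xi g)=\nu(f),\qquad g+RP(\xi g)=a+Rf .$$
Since $\|\xi\|=O(r)$, a Neumann series solves the second equation:
$$g=a\big(1-RP\xi+O(r^2)\big)+O(1).\tag{6}$$
Substituting this in the first gives
$$\nu(f)=a\big(\nu(\xi)-\nu(\xi\,RP\xi)+O(r^3)\big)+O(r).$$
As $\nu(v)=0$, we have $RPv=\sum_{j\ge1}P^jv$. Hence
$$\nu(\xi)-\nu(\xi\,RP\xi)=s+\tfrac12\nu(v^2)+\sum_{j\ge1}\nu(v\cdot v\circ\theta^j)+O(r^3)=q+O(r^3).$$
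The last equality comes from expanding the square in $u\cdot\Gamma u=\lim_\ell\nu((S_\ell v)^2)/\ell$.

Thus $aq(1+O(r))=\nu(f)+O(r)$, and so $a=\nu(f)/q+O(1/r)$. By (6), $g-a=O(r|a|+1)=O(1/r)$. This proves the estimate in Case 1.

*Case 2: $r>r_0$.* It suffices to show that $\|g\|$ is bounded. By (5),
$$(1-\rho)[g]\le1+K\|g\|_\infty,$$
so we need only bound $\|g\|_\infty$.

Suppose that $\|g\|_\infty\to\infty$ along some sequence of triples $(f,s,u)$. The functions $g/\|g\|_\infty$ are equicontinuous by the last display. Along a subsequence they converge uniformly to some $g_*$, and $(s,u)\to(s_*,u_*)\ne(0,0)$. In the limit,
$$\|g_*\|_\infty=1,\qquad g_*=P(e^{-s_*+iu_*\cdot\psi}g_*).$$
Taking sup norms forces $s_*=0$, so $u_*\neq0$. By (2),
$$\nu\big(|g_*\circ\theta-e^{iu_*\cdot\psi}g_*|^2\big)=2\nu(|g_*|^2)-2\operatorname{Re}\nu\big(\overline{g_*}\,P(e^{iu_*\cdot\psi}g_*)\big)=0 .$$
Since $\nu$ has full support, $g_*\circ\theta=e^{iu_*\cdot\psi}g_*$ everywhere. Then $|g_*|$ is continuous and invariant, hence equal to $1$. The function $x\mapsto g_*(x_{-m},x_{-m+1},\dots)$ on $\Sigma$ contradicts (H2). ∎

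## 5. Proof of Theorem B

Fix a cylinder $C=[w]\subset\Sigma^+$ of length $n$. Put
$$c=\nu(C),\qquad\delta_C=nc+e^{-n}+\sum_{\ell=1}^{n-1}\nu_C(\theta^{-\ell}C).$$
Steps 1–3 show that the supremum in Theorem B is $O(\delta_C)$. Step 4 sums over $C$.

### Step 1. An exact identity

For $0<s\le1$, let $\chi=1-e^{-s\tau}$ on $C$ and $\chi=0$ elsewhere, with $e^{-\infty}=0$.

Given $y\in C$, list the times $0=\ell_0<\ell_1<\cdots$ at which $\theta^\ell y\in C$ and $S_\ell\psi(y)=0$. If the list is finite, let its next term be $\infty$. For finite $\ell_j$ we have $\tau(\theta^{\ell_j}y)=\ell_{j+1}-\ell_j$. Hence
$$\sum_{\ell\ge0}e^{-s\ell}\,1_{\{S_\ell\psi=0\}}(y)\,\chi(\theta^\ell y)=\sum_{j:\,\ell_j<\infty}\big(e^{-s\ell_j}-e^{-s\ell_{j+1}}\big)=1 .$$
Integrating with respect to $\nu_C$ and using (2), we obtain
$$1=\sum_{\ell\ge0}\nu_C(\chi\,G_\ell),\qquad\text{where } G_\ell=e^{-s\ell}P^\ell\big(1_C1_{\{S_\ell\psi=0\}}\big).\tag{7}$$
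The term $\ell=0$ is $\nu_C(\chi)$. The term of index $\ell$ lies between $0$ and $\nu_C(\theta^{-\ell}C)$, so the terms with $1\le\ell<n$ total at most $\delta_C$.

### Step 2. The terms with $\ell\ge n$

We have $T^\ell1_C=P^\ell(e^{-s\ell+iu\cdot S_\ell\psi}1_C)$, which is bounded in modulus by $e^{-s\ell}$. Orthogonality of characters and Fubini's theorem give
$$\sum_{\ell\ge n}G_\ell=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\sum_{j\ge0}T^jf\;du,\qquad\text{where } f=T^n1_C .$$

If $wy$ is admissible, then
$$f(y)=e^{-sn+iu\cdot S_n\psi(wy)}\,P^n1_C(y),$$
and otherwise $f(y)=0$. The exponential factor has modulus at most $1$ and depends only on the first $2m$ symbols of $y$. Its norm, when it is extended by $0$, is therefore $O(1)$. By (4), $\|f\|=O(c)$. Moreover,
$$\nu(f)=\nu\big(1_Ce^{-sn+iu\cdot S_n\psi}\big)=c\,(1+O(nr)).$$
The Lemma now yields
$$\sum_{j\ge0}T^jf=\frac cq+O\Big(\frac{nc}r\Big).$$

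Since $1/r=O(1/|u|)$, the error integrates to $O(nc)$. For the main term, the square $[-\pi,\pi]^2$ lies between two fixed ellipses of the form $\{\frac12u\cdot\Gamma u\le b\}$. Polar coordinates in the variable $\Gamma^{1/2}u$ give
$$\frac1{(2\pi)^2}\int_{\frac12u\cdot\Gamma u\le b}\frac{du}{s+\frac12u\cdot\Gamma u}=\beta\log\frac{s+b}s=\beta\log\frac1s+O(1).$$
Therefore, uniformly on $\Sigma^+$,
$$\sum_{\ell\ge n}G_\ell=\beta c\log\frac1s+O(nc).$$
Inserting this in (7) and using $0\le\chi\le1$, we get
$$\Big(1+\beta c\log\frac1s\Big)\,\nu_C\big(1-e^{-s\tau}\big)=1+O(\delta_C)\qquad(0<s\le1).\tag{8}$$

### Step 3. Removing the discount

With $s=e^{-t/c}$, equation (8) says that, uniformly in $t\ge0$,
$$E(t):=\nu_C\big(1-\exp(-\tau e^{-t/c})\big)=\frac1{1+\beta t}+O(\delta_C).$$
For every $z\in[0,\infty]$,
$$1-\exp(-ze^{-n})-e^{-n}\ \le\ 1_{\{z>1\}}\ \le\ 1-\exp(-ze^{n})+e^{-n}.$$
Take $z=\tau e^{-t/c}$ and integrate:
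$$E(t+nc)-e^{-n}\ \le\ \nu_C(c\log\tau>t)\ \le\ E(t-nc)+e^{-n}.$$
When $t<nc$, use the trivial upper bound $1$ instead. Since $1/(1+\beta t)$ is $\beta$-Lipschitz on $[0,\infty)$, it follows that
$$\sup_{t\ge0}\Big|\nu_C(c\log\tau>t)-\frac1{1+\beta t}\Big|=O(\delta_C).\tag{9}$$

### Step 4. Summing over cylinders

For $\ell\ge1$ we have $\sum_C\nu(C\cap\theta^{-\ell}C)=\nu(D_\ell)$, where
$$D_\ell=\{y:\ y_i=y_{i+\ell}\text{ for }0\le i<n\}.$$
A point $y\in D_\ell$ is determined by $\theta^ny$, since one can recover $y_{n-1},\dots,y_0$ in turn. So the sum defining $P^n1_{D_\ell}$ has at most one nonzero term at each point. By (4),
$$\nu(D_\ell)=\nu(P^n1_{D_\ell})\le\max_C\|P^n1_C\|_\infty=O(\gamma^n).$$
Using also $\nu(C)\le K\gamma^n$, we conclude that
$$\sum_C\nu(C)\,\delta_C=O(n\gamma^n+e^{-n}).$$
Together with (9) and $n=2k+1$, this proves Theorem B. ∎

## References

[A] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, American Mathematical Society, 1997.

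[B] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics 470, Springer, 1975.

[CC] J.-R. Chazottes and P. Collet, Almost sure central limit theorems and the Erdős–Rényi law for expanding maps of the interval, *Ergodic Theory Dynam. Systems* 25 (2005); arXiv:math/0210286.

[CF] K. L. Chung and W. H. J. Fuchs, On the distribution of values of sums of random variables, *Mem. Amer. Math. Soc.* 6 (1951).

[DE] A. Dvoretzky and P. Erdős, Some problems on random walk in space, *Proc. Second Berkeley Symposium* (1951), 353–367.

[GH] Y. Guivarc'h and J. Hardy, Théorèmes limites pour une classe de chaînes de Markov et applications aux difféomorphismes d'Anosov, *Ann. Inst. H. Poincaré Probab. Statist.* 24 (1988), 73–98.

[H] M. Hirata, Poisson law for Axiom A diffeomorphisms, *Ergodic Theory Dynam. Systems* 13 (1993), 533–556.

[PP] W. Parry and M. Pollicott, *Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics*, Astérisque 187–188, 1990.

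[PS] F. Pène and B. Saussol, Quantitative recurrence in two-dimensional extended processes, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 1065–1084; arXiv:0709.2597.

[PS2] F. Pène and B. Saussol, Back to balls in billiards, *Comm. Math. Phys.* 293 (2010); arXiv:0901.0441.

[PSZ] F. Pène, B. Saussol and R. Zweimüller, Return- and hitting-time limits for rare events of null-recurrent Markov maps, *Ergodic Theory Dynam. Systems* 37 (2017).

[PT] F. Pène and D. Thomine, Potential kernel, hitting probabilities and distributional asymptotics, *Ergodic Theory Dynam. Systems* 40 (2020); arXiv:1702.06625.

[RZ] S. Rechberger and R. Zweimüller, Return- and hitting-time distributions of small sets in infinite measure preserving systems, *Ergodic Theory Dynam. Systems* 40 (2020); arXiv:1503.05175.

[Y] N. Yassine, Quantitative recurrence of some dynamical systems preserving an infinite measure in dimension one, *Discrete Contin. Dyn. Syst.* 38 (2018), 343–361.
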